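# A short proof of the Bartels–Lück theorem on homotopy K-theory and groups acting on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartels and Lück proved that a group acting on a tree satisfies the (Fibered) KH-Isomorphism Conjecture if all stabilizers do. We prove this using only four general properties of KH and explicit matrices indexed by the vertices of the tree. The proof treats all trees, rings and degrees at once. It uses no Nil-groups, no reduction to amalgams and HNN extensions, and no bivariant K-theory.

## 1. Introduction

Fix a unital ring $R$. Let $H^G_*(-)=H^G_*(-;\mathbf{KH}_R)$ be the Davis–Lück homology theory [DL] with coefficients in Weibel's homotopy K-theory, so that $H_*^G(G/H)=KH_*(RH)$. A *$G$-tree* is a contractible $G$-CW-complex of dimension at most one. No finiteness or countability is assumed.

A group $G$ satisfies the *KH-Isomorphism Conjecture* if $H^G_*(E_{\mathcal{F}in}G)\to H^G_*(\mathrm{pt})$ is bijective. It satisfies the *Fibered* conjecture if, for every homomorphism $\phi\colon K\to G$, the map $H^K_*(E_{\phi^*\mathcal{F}in}K)\to H^K_*(\mathrm{pt})$ is bijective. Here $\phi^*\mathcal{F}in$ is the family of subgroups of $K$ with finite image.

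**Theorem A** (Bartels–Lück [BL, Theorem 0.5]). *Let $\mathcal D$ be either the class of groups satisfying the KH-Isomorphism Conjecture for $R$, or the class satisfying the Fibered conjecture for $R$. Then:*

- **(FIN)** *Finite groups lie in $\mathcal D$.*
- **(TREE)** *If all stabilizers of some $G$-tree lie in $\mathcal D$, then so does $G$.*
- **(COL)** *A directed union of groups in $\mathcal D$ lies in $\mathcal D$.*
- **(SUB)** *In the Fibered case, $\mathcal D$ is closed under subgroups.*

*In particular, both conjectures hold for all groups in the smallest class $\mathcal C_0$ with properties* (FIN), (TREE) *and* (COL).

The substance is (TREE). We prove it in the following form, which also contains the "tree property" $H^G_*(T)\cong KH_*(RG)$ of [BL, Theorem 11.1].

**Theorem B.** *Let $T$ be a $G$-tree and $Z$ a $G$-CW-complex. If $H^{G_x}_*(Z)\to H^{G_x}_*(\mathrm{pt})$ is bijective for every $x\in T$, then $H^G_*(Z)\to H^G_*(\mathrm{pt})$ is bijective.*

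### Previous proofs

Bartels and Lück first reduce to amalgams and HNN extensions. They then invoke Waldhausen's two decomposition theorems for K-theory [Wa], extend these to nonconnective spectra, and show that the Nil-terms disappear in KH. A transitivity principle for families of subgroups finishes the proof.

Waldhausen's theorems have since been generalized by Vogel [Vo] and by Land and Tamme [LT]. The most conceptual route I know is [LT, Theorem C], which gives the Mayer–Vietoris sequence of an amalgam for every $\mathbb A^1$-invariant localizing invariant. Its proof uses oriented fibre products and Verdier quotients of stable ∞-categories, identifies one ring spectrum as a pushout, and identifies another as a square-zero extension. To reach Theorem A in this way one also needs the HNN case and the reductions just mentioned.

The operator-algebraic analogue of the tree property is Pimsner's theorem [P]; see [KS, FG] for other proofs. Cortiñas and Thom [CT, §7] transferred special cases, including crossed products by $\mathbb Z$, to algebraic kk-theory. The KH-assembly map is related to kk-theory in [Mi, ER]. Cortiñas and Ellis [CE] proved the conjecture with proper coefficients, with a view to an algebraic Dirac–dual Dirac method.

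### What is new

The contribution is the proof. We regard the obstruction to bijectivity in Theorem B as a functor $F$ on *$G$-graded rings*, so that the aim is $F(RG)=0$. We then write down a graded ring $B$ and three homomorphisms $\lambda,\rho,\iota\colon RG\to B$. They come from the actions of $G$ on the vertices, on the edges, and on a point. We show:

1. $\iota_*$ is injective, because an extension splits.
2. $\lambda_*=\rho_*$, by the hypothesis on stabilizers.
3. $\lambda_*=\rho_*+\iota_*$, by polynomial homotopies.

These three steps replace Waldhausen's theorems, the Nil-spectra and all the reductions. Unlike [Wa, Vo, LT], we do not identify the Nil-terms of ordinary K-theory, since Theorem A does not require this.

Several ingredients come from operator K-theory. The pair $(\lambda,\rho)$ is the Julg–Valette Fredholm module [JV], written as a quasihomomorphism in the sense of Cuntz [Cu]. Step 3 is an algebraic form of the Julg–Valette identity $\gamma=1$. It uses the Pytlik–Szwarc deformation [PS], as in Julg's note [J]. The intersection ring in Step 2 is a relative of the Toeplitz algebras of [P, BNW].

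The main simplification, which I have not seen elsewhere, is Step 2. It replaces the construction of Dirac and dual Dirac elements by intersecting two subrings. Working with graded rings makes every map an ordinary homomorphism, so no equivariant bivariant theory is needed. No result of [BL] is used.

## 2. The obstruction functor

### Standard properties of KH

Rings other than $R$ need not be unital. A *linear category* is a small category enriched in abelian groups, again with identities not required. A ring is a linear category with one object. The *arrow ring* of a linear category $\mathcal C$ is
$$\mathcal A(\mathcal C)=\bigoplus_{s,s'}\mathcal C(s,s'),$$
where non-composable arrows have product zero.

For unital $\mathcal C$, the spectrum $KH(\mathcal C)$ is the realization of the nonconnective K-theory of the additive hull of $\mathcal C\otimes\mathbb Z[\Delta^\bullet]$. In general one adjoins identities to obtain $\mathcal C^+$ and takes the fibre of $KH(\mathcal C^+)\to KH(\mathcal C^+/\mathcal C)$. The two definitions agree naturally on unital categories and functors.

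We use the following facts. See [We1, §§1–2] or [We2, IV.12] for rings, and [CE, §§3–5] for linear categories.

- **(K1) Excision.** For an ideal $I$ in a ring $A$, the sequence $KH(I)\to KH(A)\to KH(A/I)$ is a cofibre sequence.
- **(K2) Homotopy invariance.** $KH(A)\to KH(A[t])$ is an equivalence.
- **(K3) Continuity.** $KH_*$ commutes with filtered colimits.
- **(K4) Morita invariance.** Equivalences of unital linear categories induce equivalences on $KH$. So does the tautological functor $\mathcal C\to\mathcal A(\mathcal C)$, for every $\mathcal C$.

The last assertion reduces to ordinary Morita invariance as follows. Suppose $\mathcal C$ is unital with finitely many objects. Then $s\mapsto 1_s\mathcal A(\mathcal C)$ identifies its idempotent-completed additive hull with the finitely generated projective $\mathcal A(\mathcal C)$-modules. Filtered colimits give all unital $\mathcal C$. The general case follows from those of $\mathcal C^+$ and $\mathcal C^+/\mathcal C$ by (K1).

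### Graded coefficients

Fix a group $G$ and a $G$-CW-complex $Z$. A *graded ring* is a ring $A=\bigoplus_{g\in G}A_g$ with $A_gA_h\subseteq A_{gh}$. Homomorphisms and ideals of graded rings are always graded. We grade $A[t]$ by $A[t]_g=A_g[t]$. For $H\le G$, we regard $RH$ as a graded subring of $RG$.

For a $G$-set $S$, let $A\#S$ be the linear category with object set $S$ and morphisms
$$(A\#S)(s,s')=\bigoplus_{g:\ gs=s'}A_g .$$
Composition is multiplication in $A$. This is functorial in $A$ and $S$. Let $Z_n$ be the $G$-set of singular $n$-simplices of $Z$, and put
$$\mathbf H(Z;A)=\operatorname*{hocolim}_{[n]\in\Delta^{\mathrm{op}}}KH(A\#Z_n),\qquad
F(A)=\pi_*\operatorname{cofib}\bigl(\mathbf H(Z;A)\to\mathbf H(\mathrm{pt};A)\bigr).$$

For $H\le G$, the spectrum $\mathbf H(Z;RH)$ is the simplicial description of $H^H_*(Z)$. Indeed, $RH\#S$ is the $R$-linearized transport groupoid of the $H$-set $S$. Its $KH$-spectrum splits over the orbits, and so is the Davis–Lück spectrum of $S$. The Davis–Lück construction commutes with geometric realization, and $|Z_\bullet|\to Z$ is an $H$-homotopy equivalence. Thus
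$$F(RH)=0\iff H^H_*(Z)\to H^H_*(\mathrm{pt})\text{ is bijective.}\tag{1}$$

**Lemma 1.**

(a) *An extension of graded rings induces a long exact sequence in $F$.*

(b) *If $h\colon A\to B[t]$ is a homomorphism, its evaluations at $t=0$ and $t=1$ induce the same map $F(A)\to F(B)$.*

(c) *$F$ commutes with directed unions and with direct sums of graded rings.*

(d) *If $\alpha,\beta\colon A\to B$ are homomorphisms with $\alpha(A)\beta(A)=\beta(A)\alpha(A)=0$, then $(\alpha+\beta)_*=\alpha_*+\beta_*$.*

*Proof.* For each $S$, the functor $A\mapsto\mathcal A(A\#S)$ preserves extensions, adjunction of $t$, and directed unions. By (K4), the functor $A\mapsto KH(A\#S)$ therefore inherits (K1)–(K3). These properties pass to homotopy colimits and cofibres. This gives (a), (b) and the claim about directed unions.

Finite direct sums are covered by (a), and infinite ones are directed unions of finite ones. For (d), factor $\alpha+\beta$ through the diagonal $A\to A\oplus A$. ∎

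We next compute $F$ on certain matrix rings. A matrix is *finite* if it has finitely many nonzero entries. Matrix units are written $e_{y'y}$.

Let $c\colon Y\to X$ be any map from a set $Y$ to a $G$-set $X$. Let $M(c)$ be the additive span of the finite $Y\times Y$ matrices
$$rg\,e_{y'y}\qquad(r\in R,\ g\in G,\ g\,c(y)=c(y')).$$
This is a graded ring, with $rg\,e_{y'y}$ in degree $g$. Choose $Y_0\subseteq Y$ containing exactly one element above each orbit that meets $c(Y)$.

**Lemma 2.** *The corner embeddings $a\mapsto a\,e_{yy}$ induce an isomorphism*
$$\bigoplus_{y\in Y_0}F(RG_{c(y)})\xrightarrow{\ \cong\ }F(M(c)).$$

*Proof.* We have $M(c|_{Y_0})=\bigoplus_{y\in Y_0}RG_{c(y)}$. By Lemma 1(c), it suffices to show that $M(c|_{Y_0})\#S\to M(c)\#S$ is a $KH$-equivalence for every $G$-set $S$.

Let $\mathcal E$ be the unital linear category with objects $Y\times S$ whose morphisms $(y,s)\to(y',s')$ are the $R$-linear combinations of the elements $g$ with $g\,c(y)=c(y')$ and $gs=s'$. Let $\mathcal E_0$ be the full subcategory on $Y_0\times S$. On arrow rings, the map in question is exactly $\mathcal A(\mathcal E_0)\to\mathcal A(\mathcal E)$.

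Given $(y,s)$, choose $g\in G$ and $y_0\in Y_0$ with $g\,c(y)=c(y_0)$. Then $g$ is an isomorphism $(y,s)\to(y_0,gs)$. So $\mathcal E_0\to\mathcal E$ is an equivalence, and (K4) applies. ∎

## 3. Proof of Theorem B

By (1), we know that $F(RG_x)=0$ for all $x\in T$, and we must show that $F(RG)=0$. If $T$ is finite, then $G$ fixes its centre and there is nothing to prove. So assume that $T$ is infinite.

Let $V$ be the set of vertices and $E$ the set of unoriented edges. Fix $o\in V$. For $v\ne o$, let $v^-$ be the neighbour of $v$ in the direction of $o$, and let $\varepsilon(v)$ be the edge joining $v$ to $v^-$. Then $\varepsilon\colon V\setminus\{o\}\to E$ is a bijection. The elements $b_v=v-v^-$ for $v\neq o$, together with $o$, form a basis of $\mathbb ZV$.

For $g\in G$, define integer $V\times V$ matrices $\lambda_g$ and $\rho_g$ by
$$\lambda_gv=gv,\qquad \rho_go=0,\qquad \rho_gv=\pm w\ \text{ if }\ gb_v=\pm b_w .$$
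In the last formula the two signs agree, and $w$ is determined by $\varepsilon(w)=g\varepsilon(v)$. Both families are multiplicative in $g$, and each row and column has at most one nonzero entry.

Let $L_g$ be the finite set of vertices on the geodesic from $o$ to $g^{-1}o$. If $v\notin L_g$, the geodesics from $v$ to $o$ and from $v$ to $g^{-1}o$ begin with the same edge. Applying $g$ gives
$$(gv)^-=g(v^-),\quad\text{and hence}\quad\rho_gv=\lambda_gv,\qquad\text{for all }v\notin L_g.\tag{2}$$

Define homomorphisms from $RG$ to the ring of column-finite $V\times V$ matrices over $RG$ by
$$\lambda(rg)=rg\,\lambda_g,\qquad\rho(rg)=rg\,\rho_g,\qquad\iota(rg)=rg\,e_{oo}.$$
Let $M$ be the ring of finite $V\times V$ matrices over $RG$, and put
$$B=\lambda(RG)+M.$$
This is a graded ring, with $B_g$ consisting of the elements whose entries lie in $Rg$, and $M$ is an ideal in it. The sum is direct because $V$ is infinite. So there is a homomorphism $q\colon B\to RG$ with kernel $M$ and $q\lambda=\mathrm{id}$. By (2), $\rho$ also takes values in $B$, and $q\rho=\mathrm{id}$.

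We compare the three maps $\lambda_*,\rho_*,\iota_*\colon F(RG)\to F(B)$.

### Step 1: $\iota_*$ is injective

Lemma 2, applied to $V\to\mathrm{pt}$, shows that $\iota$ induces an isomorphism $F(RG)\to F(M)$. The extension $0\to M\to B\to RG\to0$ is split by $\lambda$. Hence $F(M)\to F(B)$ is injective by Lemma 1(a).

### Step 2: $\lambda_*=\rho_*$

Consider the following subrings of $M$:
$$I=\operatorname{span}\{rg\,e_{wv}: gv=w\},\qquad
J=\operatorname{span}\{rg\,e_{wv}: v,w\ne o,\ g\varepsilon(v)=\varepsilon(w)\}.$$
The rings $I$, $J$ and $I\cap J$ have the form $M(c)$, where $c$ is, respectively,
$$\mathrm{id}\colon V\to V,\qquad\varepsilon\colon V\setminus\{o\}\to E,\qquad(\mathrm{id},\varepsilon)\colon V\setminus\{o\}\to V\times E.$$
In each case the groups $G_{c(v)}$ are stabilizers of points of $T$. So Lemma 2 gives
$$F(I)=F(J)=F(I\cap J)=0.\tag{3}$$

Multiplication on either side by $\lambda(RG)$ preserves $I$, and multiplication on either side by $\rho(RG)$ preserves $J$. Hence
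$$B_V=\lambda(RG)+I\qquad\text{and}\qquad B_E=\rho(RG)+J$$
are graded subrings of $B$. The restrictions of $q$ to $B_V$, $B_E$ and $B_V\cap B_E$ have kernels $I$, $J$ and $I\cap J$. The first two restrictions are clearly surjective.

The third is surjective too. By (2), replacing the columns indexed by $L_g$ with zero turns $\lambda_g$ and $\rho_g$ into the same matrix $\sigma_g$. Then
$$rg(\lambda_g-\sigma_g)\in I\qquad\text{and}\qquad rg(\rho_g-\sigma_g)\in J.$$
So $rg\,\sigma_g$ lies in $B_V\cap B_E$, and $q$ maps it to $rg$.

By (3) and Lemma 1(a), all three restrictions of $q$ induce isomorphisms on $F$. Given $x\in F(RG)$, choose $y\in F(B_V\cap B_E)$ with $q_*y=x$. The image of $y$ in $F(B_V)$ equals $\lambda_*x$, because $q_*$ sends both to $x$. Likewise its image in $F(B_E)$ equals $\rho_*x$. Mapping on to $F(B)$ gives $\lambda_*x=\rho_*x$.

### Step 3: $\lambda_*=\rho_*+\iota_*$

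Define $P$ on $\mathbb ZV$ by $Po=0$ and $Pv=v^-$ for $v\ne o$. Each vertex is killed by a power of $P$. Therefore $u=1-tP$ is an automorphism of $\mathbb Z[t]V$, with column-finite inverse $\sum_{k\ge0}t^kP^k$. Put
$$h_g=u^{-1}\lambda_gu=\lambda_g+t\,u^{-1}(P\lambda_g-\lambda_gP).$$
By (2), $P\lambda_g-\lambda_gP$ kills every vertex outside $L_g$. So $h_g-\lambda_g$ is a finite matrix over $\mathbb Z[t]$, and $rg\mapsto rg\,h_g$ defines a homomorphism $RG\to B[t]$. Its value at $t=0$ is $\lambda$. Call its value at $t=1$ $\theta$.

At $t=1$, the map $u$ fixes $o$ and sends each $v\neq o$ to $b_v$. Thus $h_g(1)$ is the matrix of the action of $g$ on $\mathbb ZV$ in the basis $\{b_v\}\cup\{o\}$. Since $go-o$ is a linear combination of the $b_v$, we have
$$h_g(1)=\begin{pmatrix}\rho'_g&\xi_g\\0&1\end{pmatrix}$$
with respect to $V=(V\setminus\{o\})\sqcup\{o\}$. Here $\rho'_g$ is the upper left block of $\rho_g$, and $\xi_g$ is a finite column.

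Multiplicativity of $h_g(1)$ gives $\xi_{gg'}=\rho'_g\xi_{g'}+\xi_g$. This identity is linear in $\xi$, so
$$rg\longmapsto rg\begin{pmatrix}\rho'_g&t\,\xi_g\\0&1\end{pmatrix}$$
is again a homomorphism. It differs from $\rho$ by finite matrices, so it takes values in $B[t]$. Its value at $t=1$ is $\theta$, and its value at $t=0$ is $\rho+\iota$.

The images of $\rho$ and $\iota$ annihilate each other. Lemma 1(b) and (d) now give
$$\lambda_*=\theta_*=(\rho+\iota)_*=\rho_*+\iota_*.$$

By Steps 2 and 3, $\iota_*=0$. By Step 1, $F(RG)=0$. ∎

## 4. Proof of Theorem A

Let $\phi\colon K\to G$ be the identity of $G$ in the plain case, and an arbitrary homomorphism in the Fibered case. Form the functor $F$ for the group $K$ and the space $Z=E_{\phi^*\mathcal{F}in}K$. By (1), proving $G\in\mathcal D$ means proving $F(RK)=0$ for each such $\phi$.

For $H\le G$, the restriction of $Z$ to $\phi^{-1}H$ is a classifying space for the family of subgroups with finite image under $\phi^{-1}H\to H$. Hence
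$$H\in\mathcal D\implies F(R[\phi^{-1}H])=0.\tag{4}$$

**(FIN)** If $G$ is finite, we can take $Z=\mathrm{pt}$.

**(TREE)** A $G$-tree is a $K$-tree with stabilizers $\phi^{-1}G_x$. Apply (4) and Theorem B.

**(COL)** If $G$ is the directed union of subgroups $G_i\in\mathcal D$, then Lemma 1(c) and (4) give
$$F(RK)=\operatorname{colim}_iF(R[\phi^{-1}G_i])=0.$$

**(SUB)** A homomorphism $K\to H$ and its composite with an inclusion $H\le G$ define the same family of subgroups of $K$. So the Fibered conjecture for $G$ includes that for $H$. ∎

**Corollary** (the tree property). *For every $G$-tree $T$, the map $H^G_*(T)\to KH_*(RG)$ is bijective. Consequently there is a long exact sequence*
$$\cdots\to\bigoplus_{e\in G\backslash E}KH_n(RG_e)\to\bigoplus_{v\in G\backslash V}KH_n(RG_v)\to KH_n(RG)\to\bigoplus_{e\in G\backslash E}KH_{n-1}(RG_e)\to\cdots.$$

*Proof.* For each $x\in T$, the geodesic contraction of $T$ to $x$ is $G_x$-equivariant. So Theorem B applies with $Z=T$. The sequence is the homology sequence of the pair $(T,V)$. ∎

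**Remark.** The cited excision theorem does not carry the difficulty. We applied it only to ideals with local units, and for these it also holds in ordinary nonconnective K-theory [Su]. Steps 1 and 2 are therefore valid for ordinary K-theory. There, by the Bass–Heller–Swan formula, the corollary already fails for $\mathbb Z$ acting on the line whenever $NK_*(R)\ne0$. The only place where we need KH rather than K is the use of polynomial homotopies in Step 3.

## References

[BL] A. Bartels, W. Lück, *Isomorphism Conjecture for homotopy K-theory and groups acting on trees*, J. Pure Appl. Algebra 205 (2006), 660–696.

[BNW] J. Brodzki, G. Niblo, N. Wright, *K-theory and exact sequences of partial translation algebras*, arXiv:1304.7130.

[CE] G. Cortiñas, E. Ellis, *Isomorphism conjectures with proper coefficients*, J. Pure Appl. Algebra 218 (2014); arXiv:1108.5196.

[CT] G. Cortiñas, A. Thom, *Bivariant algebraic K-theory*, J. Reine Angew. Math. 610 (2007), 71–123.

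[Cu] J. Cuntz, *A new look at KK-theory*, K-Theory 1 (1987), 31–51.

[DL] J. F. Davis, W. Lück, *Spaces over a category and assembly maps in isomorphism conjectures in K- and L-theory*, K-Theory 15 (1998), 201–252.

[ER] E. Ellis, E. Rodríguez Cirone, *Algebraic kk-theory and the KH-isomorphism conjecture*, arXiv:2205.04558.

[FG] P. Fima, E. Germain, *The KK-theory of fundamental C\*-algebras*, arXiv:1612.08558.

[J] P. Julg, *A new look at the Julg–Valette homotopy for groups acting on trees*, arXiv:1310.6941.

[JV] P. Julg, A. Valette, *K-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree*, J. Funct. Anal. 58 (1984), 194–215.

[KS] G. Kasparov, G. Skandalis, *Groups acting on buildings, operator K-theory, and Novikov's conjecture*, K-Theory 4 (1991), 303–337.

[LT] M. Land, G. Tamme, *On the K-theory of pushouts*, arXiv:2304.12812.

[Mi] P. D. Mitchener, *The KH-Isomorphism Conjecture and algebraic KK-theory*, arXiv:0711.2181.

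[P] M. Pimsner, *KK-groups of crossed products by groups acting on trees*, Invent. Math. 86 (1986), 603–634.

[PS] T. Pytlik, R. Szwarc, *An analytic family of uniformly bounded representations of free groups*, Acta Math. 157 (1986), 287–309.

[Su] A. A. Suslin, *Excision in the integral algebraic K-theory*, Proc. Steklov Inst. Math. 208 (1995), 255–279.

[Vo] P. Vogel, *Algebraic K-theory of generalized free products and functors Nil*, arXiv:1909.02413.

[Wa] F. Waldhausen, *Algebraic K-theory of generalized free products*, Ann. of Math. 108 (1978), 135–256.

[We1] C. A. Weibel, *Homotopy algebraic K-theory*, Contemp. Math. 83 (1989), 461–488.

[We2] C. A. Weibel, *The K-book*, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.
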